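\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{A Short Proof That Rank-1 Bimatrix Games\\ Are Solvable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bimatrix game has rank one if its two payoff matrices add up to a matrix of rank one. Adsul, Garg, Mehta, Sohoni, and von Stengel proved that an exact Nash equilibrium of such a game, degenerate or not, can be computed in polynomial time. This paper derives their theorem from two elementary observations:
(1)~A mixture of optimal strategies of two nearby zero-sum games, which are located by bisection, gives an approximate equilibrium whose error halves with each step.
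(2)~Once the error is small enough, two linear programs remove it, because they produce an integer that lies in $[0,1)$.
The proof needs neither a path of equilibria nor the theory of parametric linear programming, and has no separate case for degenerate games.
\end{abstract}

\section{Introduction}
\label{s-intro}

Two-player games in strategic form, or bimatrix games, are among the simplest models of strategic interaction. Solving them is nevertheless hard: computing a Nash equilibrium is PPAD-complete \citep{CDT}. Zero-sum games are the classical exception, because they are solved by a linear program (LP).

\citet{KT} proposed the rank of $A+B$ as a measure of how far a game $(A,B)$ is from being zero-sum. Rank three is already PPAD-hard \citep{Mehta}. For rank one, \citet{AGMS} found a polynomial-time algorithm. \citet{AGMSvS} gave a new treatment that deals explicitly with degenerate games, and their main result (Theorem~19 in the arXiv version) is that one exact equilibrium of any rank-1 game with rational payoffs can be found in polynomial time.

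We give a simpler proof of this result, in the same generality, by means of a simpler algorithm. We keep the starting point of \citet{AGMSvS}, which is a binary search over a one-parameter family of zero-sum games. Most of their work goes into showing that an interval of parameters contains an equilibrium and that the search reaches it exactly. This requires a description of all solutions of all games in the family. We show that no such description is needed. It suffices to stop when the interval is short, to compare the two games at its ends, and to round once.

Section~\ref{s-prelims} fixes the notation, states the two standard facts that we use, and relates our proof to earlier ones. The two observations in the abstract are proved in Sections~\ref{s-reduce} and~\ref{s-round}. Section~\ref{s-search} combines them into the algorithm and the main result, Theorem~\ref{t-main}. An example follows in Section~\ref{s-example}, and concluding remarks in Section~\ref{s-conclusions}.

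\section{Bimatrix games and regret}
\label{s-prelims}

This section collects the definitions and tools, and then discusses the closest earlier work.

Vectors are columns, $\zero$ and $\one$ are the all-zero and all-one vectors, and vector inequalities are meant componentwise. The largest and smallest components of a vector $z$ are $\max(z)$ and $\min(z)$. In an $m\times n$ game $(A,B)$, the players choose mixed strategies from
\[
X=\{x\in\R^m\mid x\ge\zero,\ \one\T x=1\},\qquad
Y=\{y\in\R^n\mid y\ge\zero,\ \one\T y=1\},
\]
and receive $x\T Ay$ and $x\T By$. The \emph{regret} of $(x,y)\in X\times Y$ is
\begin{equation}
\label{regret}
r(x,y)=\max(Ay)+\max(B\T x)-x\T(A+B)y .
\end{equation}
This is the sum of what the two players could gain by deviating. Hence $r(x,y)\ge0$, with equality exactly when $(x,y)$ is a Nash equilibrium.

Multiplying rational payoffs by a common denominator preserves the equilibria and the rank, and increases the input length only polynomially. We therefore assume that $A$ and $B$ have integer entries of absolute value at most $U$, where $U\ge1$, and let
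\begin{equation}
\label{Delta}
\Delta=\bigl((m+n)U\bigr)^{m+n}.
\end{equation}
If $A+B$ has rank at most one, then we write
\begin{equation}
\label{ab}
A+B=ab\T,\qquad a\in\mathbb Z^m,\quad b\in\mathbb Q^n,\quad |a_i|\le 2U,\quad |b_j|\le1 .
\end{equation}
To obtain this form, pick an entry of $A+B$ of largest absolute value, let $a$ be its column, and let $b\T$ be its row divided by that entry. If $A+B$ is zero, take $a$ and $b$ to be zero.

Besides Cramer's rule, we use only the following facts \citep[see][]{Khachiyan,Schrijver}.

\begin{itemize}
\item[(F1)] Every $m\times n$ matrix $M$, viewed as a zero-sum game, has a \emph{value} $w=\max_{x\in X}\min_{y\in Y}x\T My$, a \emph{maxmin} strategy $x\in X$ with $M\T x\ge\one w$, and a \emph{minmax} strategy $y\in Y$ with $My\le\one w$. For rational $M$, such strategies can be computed in polynomial time.
\item[(F2)] If a rational LP is feasible and bounded, and its feasible set contains no line, then it has an optimal vertex, and one can be computed in polynomial time.
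\end{itemize}

The zero-sum games in Section~\ref{s-reduce}, and the idea of a binary search on their parameter, are due to \citet{AGMS,AGMSvS}. The proof of \citet{AGMS}, like its extension to bilinear games by \citet{GJM}, shows that under a nondegeneracy assumption the solutions form a path on which the parameter is monotone. \citet{AGMSvS} remove this assumption with the results of \citet{AM} on breakpoints and optimal partitions of parametric LPs. They decompose the solution set into products of faces, prove an intermediate value property for it, and solve three or four LPs per iteration to identify and test the current face. Lemmas~\ref{l-mix} and~\ref{l-round} below replace all of these steps.

Two later papers are close in spirit. \citet{MVY} treat the different problem of symmetric equilibria of symmetric rank-1 games. They avoid the path by reducing to a one-dimensional fixed point problem with rational fixed points. \citet{PP} use the structural results of \citet{AGMSvS} to learn an $\varepsilon$-approximate equilibrium of a rank-1 game in $O(\varepsilon^{-2}\log(1/\varepsilon))$ steps, which is not polynomial for the exponentially small $\varepsilon$ needed here.

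Our ingredients also have precedents. Mixing the solutions at the two ends of a bisection interval is familiar from Lagrangian relaxation, for example in \citet{JV}. It is known that sufficiently accurate equilibria of bimatrix games can be made exact in polynomial time \citep{CDT,EY}. We prove the version that we need by applying one round of alternating minimization \citep{Konno} to the bilinear program of \citet{MS}. The contribution of this paper is to show that these devices suffice for the theorem.

\section{Rank reduction and mixing}
\label{s-reduce}

In this section we obtain strategy pairs of small regret from zero-sum games. Assume (\ref{ab}), and for $\lambda\in\R$ let
\[
M_\lambda=A-\lambda\one b\T .
\]
The following lemma is a quantitative form of the rank reduction of \citet[Lemma~6]{AGMSvS}.

\begin{lemma}
\label{l-reduce}
If $x\in X$, $y\in Y$, and $x\T a=\lambda$, then
$r(x,y)=\max(M_\lambda y)-\min(M_\lambda\T x)$.
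\end{lemma}

\begin{proof}
We have $x\T(A+B)=\lambda b\T$. Therefore
\[
\max(Ay)-x\T(A+B)y=\max(Ay)-\lambda b\T y=\max(M_\lambda y).
\]
Since $x\T\one=1$, we also have $x\T B=\lambda b\T-x\T A=-x\T M_\lambda$, and so $\max(B\T x)=-\min(M_\lambda\T x)$. Adding the two equations gives the claim.
\end{proof}

One would thus like a maxmin strategy $x$ of $M_\lambda$ with $x\T a=\lambda$. The next lemma shows that it is nearly as good to have two nearby games in which $x\T a-\lambda$ has opposite signs.

\begin{lemma}
\label{l-mix}
Let $\delta=\lambda_1-\lambda_0\ge0$. Suppose that $M_{\lambda_0}$ and $M_{\lambda_1}$ have maxmin strategies $x^0$ and $x^1$, respectively, with
\begin{equation}
\label{signs}
(x^0)\T a\ge\lambda_0,\qquad (x^1)\T a\le\lambda_1 .
\end{equation}
Then for any minmax strategy $y$ of $M_{\lambda_0}$ there is some $x\in X$ with $r(x,y)\le4\delta$.
\end{lemma}

\begin{proof}
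By (\ref{signs}), some convex combination $(\lambda,x)$ of $(\lambda_0,x^0)$ and $(\lambda_1,x^1)$ satisfies $x\T a=\lambda$. Let $w,w_0,w_1$ be the values of $M_\lambda,M_{\lambda_0},M_{\lambda_1}$. For $k=0,1$, the matrices $M_\lambda$ and $M_{\lambda_k}$ differ by at most $\delta$ in each entry, because $|b_j|\le1$. Hence their expected payoffs, and so their values, differ by at most~$\delta$. This gives
\[
M_\lambda\T x^k\ge\one(w_k-\delta)\ge\one(w-2\delta),
\qquad
M_\lambda y\le\one(w_0+\delta)\le\one(w+2\delta).
\]
The lower bound holds for both $x^0$ and $x^1$, and thus for their convex combination~$x$. By Lemma~\ref{l-reduce}, $r(x,y)\le(w+2\delta)-(w-2\delta)=4\delta$.
\end{proof}

\section{Rounding to an exact equilibrium}
\label{s-round}

In this section we turn small regret into zero regret. The rank of the game plays no role here. Following \citet{MS}, consider the polyhedra
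\[
P=\{(x,v)\in X\times\R\mid B\T x\le\one v\},\qquad
Q=\{(y,u)\in Y\times\R\mid Ay\le\one u\},
\]
and the function
\[
g(x,v,y,u)=u+v-x\T(A+B)y .
\]
On $P\times Q$ we have $g(x,v,y,u)\ge r(x,y)\ge0$, and the first inequality is an equality when $u=\max(Ay)$ and $v=\max(B\T x)$.

Given $\bar y\in Y$, let $\bar u=\max(A\bar y)$, and solve two LPs in turn:
\begin{align}
&\text{find a vertex $(x^*,v^*)$ of $P$ that minimizes $g(x,v,\bar y,\bar u)$ over $P$,}\label{LP1}\\
&\text{find a vertex $(y^*,u^*)$ of $Q$ that minimizes $g(x^*,v^*,y,u)$ over $Q$.}\label{LP2}
\end{align}
Fact (F2) applies, because $g\ge0$ and the polyhedra are nonempty and contain no line. In the following lemma, $\bar x$ only has to exist and need not be known.

\begin{lemma}
\label{l-round}
If $r(\bar x,\bar y)<1/\Delta^2$ for some $\bar x\in X$, then the pair $(x^*,y^*)$ found in $(\ref{LP1})$ and $(\ref{LP2})$ is a Nash equilibrium of $(A,B)$.
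\end{lemma}

\begin{proof}
Let $g^*=g(x^*,v^*,y^*,u^*)$ and $\bar v=\max(B\T\bar x)$. By optimality in (\ref{LP2}) and then in (\ref{LP1}),
\[
0\le g^*\le g(x^*,v^*,\bar y,\bar u)\le g(\bar x,\bar v,\bar y,\bar u)=r(\bar x,\bar y)<1/\Delta^2 .
\]
The vertex $(x^*,v^*)$ is the unique solution of $m+1$ linear equations whose data are integers of absolute value at most~$U$. By Cramer's rule, its components have a common denominator $p$ with $1\le p\le(m+1)!\,U^{m+1}\le\Delta$. In the same way, $(y^*,u^*)$ has a common denominator $q$ with $1\le q\le\Delta$. Hence
\[
pq\,g^*=p(qu^*)+q(pv^*)-(px^*)\T(A+B)(qy^*)
\]
is an integer in $[0,1)$. So $g^*=0$, and therefore $r(x^*,y^*)=0$.
\end{proof}

\section{Finding one equilibrium by bisection}
\label{s-search}

We now combine the two preceding sections. The algorithm in Figure~\ref{f-alg} solves one zero-sum game per iteration, and may use any maxmin strategy of that game.

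\begin{figure}[ht]
\hrule\medskip
\textbf{Input:} a game $(A,B)$, with $\Delta$ as in (\ref{Delta}) and $a,b$ as in (\ref{ab}).

\smallskip
\begin{tabular}{rl}
1 & $\lambda_0\leftarrow\min(a)$, \ $\lambda_1\leftarrow\max(a)$\\
2 & \textbf{while} $4(\lambda_1-\lambda_0)\ge1/\Delta^2$ \textbf{do}\\
3 & \qquad $\lambda\leftarrow(\lambda_0+\lambda_1)/2$\\
4 & \qquad $x\leftarrow$ a maxmin strategy of $M_\lambda$\\
5 & \qquad \textbf{if} $x\T a\ge\lambda$ \textbf{then} $\lambda_0\leftarrow\lambda$ \textbf{else} $\lambda_1\leftarrow\lambda$\\
6 & $\bar y\leftarrow$ a minmax strategy of $M_{\lambda_0}$\\
7 & solve (\ref{LP1}) and (\ref{LP2}), and \textbf{output} $(x^*,y^*)$
\end{tabular}
\medskip\hrule
\caption{Bisection and rounding for a rank-1 game}
\label{f-alg}
\end{figure}

\begin{theorem}
\label{t-main}
An exact Nash equilibrium of any bimatrix game with rational payoffs and rank at most one can be computed in time polynomial in the bit length of the input. With the payoffs scaled to integers of absolute value at most~$U$, the algorithm in Figure~\ref{f-alg} does so by solving $O\bigl((m+n)\log((m+n)U)\bigr)$ zero-sum games and two further LPs.
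\end{theorem}

\begin{proof}
Throughout the loop, $M_{\lambda_0}$ and $M_{\lambda_1}$ have maxmin strategies that satisfy (\ref{signs}). This holds initially because $\min(a)\le x\T a\le\max(a)$ for all $x\in X$, and line~5 preserves it. When the loop ends, Lemma~\ref{l-mix} yields some $\bar x\in X$ with
\[
r(\bar x,\bar y)\le4(\lambda_1-\lambda_0)<1/\Delta^2 .
\]
By Lemma~\ref{l-round}, the output is an equilibrium.

After $k$ iterations, $\lambda_1-\lambda_0\le4U/2^k$. So the number of iterations is at most $1+\log_2(16U\Delta^2)$, which is $O\bigl((m+n)\log((m+n)U)\bigr)$. In iteration~$k$, the parameter $\lambda$ is an integer multiple of $2^{-k}$ with $|\lambda|\le2U$. Thus all the games $M_\lambda$ that occur have polynomial bit length, and lines~4 and~6 take polynomial time by (F1). In particular, $\bar y$ has polynomial bit length, so line~7 takes polynomial time by (F2).
\end{proof}

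\section{An example}
\label{s-example}

The following degenerate game shows what the mixing and the rounding accomplish. Let
\[
A=\begin{bmatrix}0&0\\0&0\end{bmatrix},\qquad
B=\begin{bmatrix}2&-2\\-1&1\end{bmatrix},\qquad
a\T=(2,-1),\qquad b\T=(1,-1).
\]
Both rows of $M_\lambda$ are $(-\lambda,\lambda)$, so every $x\in X$ is a maxmin strategy. Suppose that line~4 returns the top row for $\lambda<0$ and the bottom row for $\lambda>0$. The search then visits $\lambda=\frac12,-\frac14,\frac18,\ldots$\,. These values approach, but never reach, the point $\lambda=0$ where the minmax strategy jumps from the right column to the left column. The corresponding solutions of the zero-sum games, (bottom, left) and (top, right), have regret $2$ and $4$ in $(A,B)$, however long the search continues.

In line~6, $\bar y$ is the right column, and $r(x,\bar y)=|x\T a|+x\T a$. The mixture $x$ of the two rows in Lemma~\ref{l-mix} has $x\T a\in[\lambda_0,\lambda_1]$, so its regret against $\bar y$ does tend to zero. The LP (\ref{LP1}) minimizes $v+x\T a$ subject to $v\ge|x\T a|$, and returns $x^*=(\frac13,\frac23)\T$ or $x^*=(0,1)\T$. Then (\ref{LP2}) returns either column in the first case and the right column in the second. All three outcomes are exact equilibria.

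\section{Conclusions}
\label{s-conclusions}

The tractability of rank-1 games has two separate causes. A single number $x\T a$ determines how the game departs from a zero-sum game, so that bisection gives an error $\varepsilon$ in a number of steps that is logarithmic in $1/\varepsilon$. Exactness then follows from an integrality property that all bimatrix games share. The argument does not assume that an equilibrium exists, and it ends at a pair of vertices of $P$ and $Q$, that is, at an extreme equilibrium.

The detailed description of the solution set by \citet{AGMSvS} remains the basis of their method for listing all equilibria, a problem that we have not considered. For finding one equilibrium, both their bound on the number of LPs and ours depend on the bit length of the payoffs. We do not know whether a number of LPs that is polynomial in $m$ and $n$ alone is enough.

\end{document}
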